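\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial_\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

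\title[Water waves with two retreating point vortices]{A shorter proof of global regularity for 2D gravity water waves with two retreating point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L.~Su, Q.~Su and S.~Wang that small localized gravity waves above a descending vortex pair exist for all time, with uniform Sobolev bounds and $t^{-1/2}$ decay. One multilinear estimate reduces Wu's formulation to an explicit cubic system. The energy identity for this system gives the Sobolev bounds and, when localized in frequency, the sharp decay. No spatial localization, wave packets or phase correction are needed. The original statement requires two corrections, and we give counterexamples showing that both are necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A two-dimensional ideal fluid of infinite depth, occupying a region $\Omega(t)$ below a free surface $\Sigma(t)$, obeys
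\[
v_t+v\cdot\nabla v=-\nabla P-(0,1),\quad \operatorname{div}v=0\quad\text{in }\Omega(t),\qquad P=0\quad\text{on }\Sigma(t),
\]
and the surface moves with the fluid. For irrotational flows, Wu \cite{Wu97} proved local well-posedness for large Sobolev data. In \cite{Wu09} she found coordinates and an unknown for which the equation is cubic, and obtained almost global solutions. Global solutions are due to Ionescu and Pusateri \cite{IP} and to Alazard and Delort \cite{AD}. Simpler proofs and weaker hypotheses followed in \cite{HIT,IT,Wang,AIT}. Su and Wang \cite{SW} treat velocities that are only square integrable at low frequency, and bound the highest energy uniformly in time.

\subsection{Water waves with point vortices}
Let the vorticity be $\lambda\delta_{z_1(t)}-\lambda\delta_{z_2(t)}$, and let $z(\alpha,t)$ be a Lagrangian parametrization of $\Sigma(t)$. Put
\[
q=-\frac{\lambda i}{2\pi}\frac{z_1-z_2}{(z-z_1)(z-z_2)},\qquad
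\HH f(\alpha)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{z_\beta\,f(\beta)}{z(\alpha)-z(\beta)}\,d\beta .
\]
The equations become \cite{Su}
\begin{equation}\label{sys}
z_{tt}-iaz_\alpha=-i,\qquad (I-\HH)(\bar z_t-q)=0,\qquad
\dot z_j=-\frac{\lambda i}{2\pi(\bar z_1-\bar z_2)}+\overline{U(z_j)}.
\end{equation}
Here $a$ is real and $U$ is the holomorphic extension of $\bar z_t-q$ to $\Omega(t)$. Q.~Su \cite{Su} proved local well-posedness, and a lifespan of order $\ep^{-2}$ for a symmetric descending pair. The global theorem, without symmetry, is due to L.~Su, Q.~Su and S.~Wang \cite{SSW}. Their argument extends \cite{SW}, and it is the only earlier one known to us.

\subsection{Main theorem}
Besides $z$ we use Wu's parametrization $\zeta=z\circ\kappa^{-1}$, for which $\bar\zeta-\alpha$ is holomorphic in the fluid (Section~\ref{s:wu}). The symbols $q$ and $\HH$ are used in both parametrizations.

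\subsubsection{Initial data}
Write $z_0=z(\cdot,0)$, $\xi_0=z_0-\alpha$ and $v_0=z_t(\cdot,0)$. As in \cite{SSW}, we assume the following.
\begin{enumerate}
\item The curve $z_0$ is simple and $\norm{\Im z_0}_\infty\le1$. The vortices start at $z_1=x_R-iH_0$ and $z_2=x_L-iH_0$, where $x_L<0<x_R$ and $x_R-x_L=1$.
\item The constraint in \eqref{sys} holds at $t=0$, and $\inf a(\cdot,0)>0$.
\end{enumerate}
The norms below do not see a constant added to $z_0$. We fix it by the convention $|z_0(0)|\le H_0$, so that the data are localized above the pair. Without such a convention the condition $x_L<0<x_R$ would be empty. It is used tacitly in the proof of \cite[Proposition 4.2]{SSW}.

\begin{thm}[Main theorem]\label{main}
For each integer $s\ge10$ there are constants $\ep_0,c_s,C>0$ with the following property. Let $0<\ep\le\ep_0$ and $0<\lambda\le1$, and let the data above satisfy
\begin{gather}
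\norm{v_0}_{H^{s+1/2}}+\norm{\xi_0}_{\dot H^{1/2}\cap\dot H^{s+1}}+\norm{\alpha\pa v_0}_{H^{s-1/2}}+\norm{\alpha\pa^2\xi_0}_{H^{s-1}}\le\ep,\label{data}\\
\frac{\lambda}{c_sH_0^{1/2}}\le\ep\le c_s\lambda H_0^{1/4},\qquad c_sH_0^{1/2}\ge1.\label{param}
\end{gather}
Then \eqref{sys} has a unique global solution. With $H=H_0+\lambda t$, for all $t\ge0$,
\begin{gather}
\norm{z_t}_{H^{s+1/2}}+\norm{z_{tt}}_{H^s}+\norm{\zeta-\alpha}_{\dot H^{1/2}}+\norm{\zeta_\alpha-1}_{H^s}\le C\ep,\label{m1}\\
\norm{\zeta_\alpha-1}_{W^{s-2,\infty}}+\norm{z_{tt}}_{W^{s-2,\infty}}+\norm{\pa(z_t-2\Re q)}_{W^{s-3,\infty}}\le C\ep(1+t)^{-1/2},\label{m2}\\
\dist(z_j(t),\Sigma(t))\ge H/10,\qquad \norm{\pa q}_{W^{s-3,\infty}}\le C\lambda H^{-3}.\label{m3}
\end{gather}
The bounds on the velocity and the acceleration also hold in Wu's parametrization.
\end{thm}

\begin{rem}
In \cite[Theorem 1.1]{SSW}, the bounds \eqref{m1} and \eqref{m2} are printed with $z$ in place of $\zeta$, and without the term $2\Re q$. In that form they are false, as Appendix~\ref{s:counter} shows. Our first change returns to the variable in which \cite{SSW} runs its bootstrap. The second subtracts the slow current that the pair induces on the surface. By \eqref{m3}, $\pa z_t$ itself still decays like $t^{-1/2}$, with the constant $C(\ep+\lambda^{1/2}H_0^{-5/2})$. All the other assertions are proved as printed.
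\end{rem}

\subsection{Difficulties and main new ideas}
The coordinates, the cubic equation and the basic energy are Wu's \cite{Wu09}, in the form with vortices given in \cite{Su}. The treatment of the pair as an integrable forcing follows \cite{Su,SSW}. From \cite{SW} we take the identity \eqref{null} and the observation that the leading cubic term does no work. Four points shorten the proof.

\smallskip\noindent\emph{1. The vector field is used three derivatives below the top order.}
This suffices for \eqref{m2}. Every factor not carrying the vector field can then be placed in $L^\infty$. One algebra estimate, Lemma~\ref{alg}, handles all higher-order terms and their vector-field derivatives.

\smallskip\noindent\emph{2. The cubic term is local by an exact formula.}
After projection to positive frequencies it is a pointwise product plus null forms; see \eqref{exact}. This replaces the localization lemmas of \cite{SW,SSW}. Projections expose cancellations in a similar way in \cite{HIT,Wu20}.

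\smallskip\noindent\emph{3. Sharp decay is another energy estimate.}
As in \cite{HN,KP,IP}, it suffices to bound the Fourier transform of the solution pointwise. We do not derive an equation for its phase. The energy in a narrow frequency band is almost conserved over a dyadic time interval, and the vector field shows that the energy density is almost constant across the band. This replaces the wave packet analysis.

\smallskip\noindent\emph{4. The roughest low frequencies evolve freely.}
Hypothesis \eqref{data} does not place $\alpha\pa\xi_0$ in $\dot H^{1/2}$, so the lowest vector-field energy may be infinite. We subtract one free wave to make it finite.

\subsection{Overall strategy of the proof}
We bootstrap three quantities: a Sobolev norm $\cE$, a vector-field norm $\cY$ and a weighted Fourier supremum $\cZ$. They are improved in this order. Apart from textbook Fourier analysis, we import two results: local existence (Theorem~\ref{local}) and the boundedness of Calder\'on commutators (Theorem~\ref{cmm}).

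\subsection{Outline of the paper}
Section 2 derives the equations. Section 3 states the bootstrap and deduces Theorem~\ref{main} from its improvement. Section 4 treats the vortices and extracts the cubic system. Sections 5 and 6 contain the energy and decay estimates. The appendices contain the multilinear bounds and the counterexamples.

\subsection{Notations}
We write $\tau=1+t$, $\Lambda=|\pa|^{1/2}$, $L_0=\frac12t\partial_t+\alpha\pa$ and $f'=\pa f$. The Fourier transform is unitary, its variable is $k$, and $[k]=\max(k,1/k)$ for $k>0$. Multipliers are identified with their symbols. The projections to $\pm k>0$ are $P_\pm$, and $P_N$ are smooth dyadic projections. The flat Hilbert transform is $\mathbb H=P_--P_+$. Inside integrals, $h=\alpha-\beta$ and $\Delta f=f(\alpha)-f(\beta)$. Finally, $|f|_*=\norm f_{\dot B^1_{\infty,1}}$.

We fix $0<\delta\ll\eta\ll1$ depending only on $s$, and set $p=4/\delta$. Next we choose a large bootstrap constant $M$, and last we choose $\ep_0$ and $c_s$ small. Constants $C_0$ depend only on $s$. Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may also depend on $M$.

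\section{Preliminaries and formulation}

\subsection{The Hilbert transform and multilinear estimates}
For $n\ge1$ let
\[
T(f_0,\dots,f_n)=\int f_0'(\beta)\prod_{l=1}^n\frac{\Delta f_l}{h}\,d\beta .
\]
Integration by parts gives $n\int\prod_{l=0}^n(\Delta f_l/h)\,d\beta=\sum_iT(f_i,(f_l)_{l\ne i})$. For a curve $\zeta=\alpha+\xi$ it also gives
\[
(\HH-\mathbb H)f=\frac1{\pi i}\int\log\Big(1+\frac{\Delta\xi}h\Big)f'(\beta)\,d\beta .
\]
Put $\bar\HH f=\overline{\HH\bar f}$ and $\cK=\frac12(\HH+\bar\HH)$. Then $\Re(I-\HH)f=(I-\cK)f$ for real $f$, and $\cK=0$ if $\xi=0$. We also use the brackets
\[
\{f,g\}=[f,\HH]\frac{g'}{\zeta'}=\frac1{\pi i}\int\frac{\Delta f}{\Delta\zeta}\,g'(\beta)\,d\beta,\qquad
\{f_1,f_2,g\}=\frac1{\pi i}\int\frac{\Delta f_1\Delta f_2}{(\Delta\zeta)^2}\,g'(\beta)\,d\beta .
\]
Expanded in powers of $\Delta\xi/h$ and its conjugate, the brackets, $\HH-\mathbb H$ and $\cK$ all become series of operators $T$.

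At a fixed time, for $\Upsilon\ge1$ and $s-1\le\sigma\le s+1$, define
\[
\norm f_{\cB^\sigma}=\norm f_{B^{\sigma-2+1/p}_{p,1}}+\Upsilon^{-1}\Big(\norm f_{H^\sigma}+\tau^{-2\delta}\norm{L_0f}_{\dot H^{1/2}\cap\dot H^{\sigma-3}}\Big).
\]
The first term controls the norm of $\dot B^0_{\infty,1}\cap\dot B^{\sigma-2}_{\infty,1}$. Define $\cA^\sigma$ in the same way, with $\norm{L_0f}_{H^{\sigma-3}}$ as the last norm. For $\Upsilon=1$ the norm of $\cA^\sigma$ is equivalent to
\[
\norm f_{\cV^\sigma}=\norm f_{H^\sigma}+\tau^{-2\delta}\norm{L_0f}_{H^{\sigma-3}}.
\]
In general $\norm f_{\cA^\sigma}\lesssim\norm f_{\cV^\sigma}\le\Upsilon\norm f_{\cA^\sigma}$. The next lemma is proved in Appendix~\ref{s:sing}.

\begin{lemma}\label{alg}
Let $s\le\sigma\le s+1$. Uniformly in $t$ and $\Upsilon$, the space $\cA^\sigma$ is an algebra, $P_\pm$ are bounded in all these norms, and $\norm{\Lambda f}_{\cA^{\sigma-1/2}}\le C_0\norm f_{\cB^\sigma}$. For every $j$,
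\[
\norm T_{\cB^\sigma}\le C_0^n\prod_l\norm{\Lambda f_l}_{\cB^{\sigma-1/2}},\qquad
\norm T_{\cA^\sigma}\le C_0^n\norm{f_j}_{\cB^\sigma}\prod_{l\ne j}\norm{\Lambda f_l}_{\cB^{\sigma-1/2}}.
\]
These bounds remain true if only the first term of each norm is kept.
\end{lemma}

\subsection{Wu's modified coordinates and basic unknowns}\label{s:wu}
Write $\zeta=z\circ\kappa^{-1}=\alpha+\xi$. The map $\kappa$ is determined up to a function of $t$ by requiring $(I-\HH)\bar\xi=0$ modulo constants; its construction is recalled in Section~\ref{s:close}. We normalize it by $\kappa(0,0)=0$ and $b:=\kappa_t\circ\kappa^{-1}\in L^2$. Set
\[
D=\partial_t+b\pa,\quad A=(a\kappa_\alpha)\circ\kappa^{-1},\quad m=\frac{a_t}a\circ\kappa^{-1},\quad u=D\zeta,\quad w=Du,\quad \cP=D^2-iA\pa .
\]
Since $q$ is holomorphic above the surface, $\HH q=-q$. Hence
\begin{equation}\label{basic}
w+i=iA\zeta',\qquad (I-\HH)\bar u=2q,\qquad (I-\HH)\bar\xi=0,\qquad [D,A\pa]=mA\pa .
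\end{equation}
Wu's unknown is $\theta=2\xi-2\cK\xi$. Modulo constants it equals $(I-\HH)(\zeta-\bar\zeta)$, so $(I+\HH)\theta=0$. The constants drop out of the identities in Lemma~\ref{eqs}, where every term lies in $L^2$. We put
\[
\ph_0=\tfrac12P_+\theta,\qquad\ph_1=\tfrac12P_+D\theta,\qquad\ph_2=i\ph_0',\qquad\psi_\pm=\ph_1\pm i\Lambda\ph_0 .
\]
At a fixed time, $\partial_0$ denotes the time derivative computed as if $\psi_\pm$ were free waves. Thus $\partial_0\psi_\pm=\pm i\Lambda\psi_\pm$, $\partial_0\ph_0=\ph_1$ and $\partial_0\ph_1=\ph_2$. It obeys the Leibniz rule and commutes with multipliers and with conjugation.

\subsection{Commutator identities}
Differentiating the kernels and using \eqref{basic} gives
\[
[D,\HH]g=\{u,g\},\qquad [iA\pa,\HH]g=\{w,g\},\qquad D\{f,g\}=\{Df,g\}+\{f,Dg\}-\{u,f,g\}.
\]
In particular $[D^2,\HH]g=\{w,g\}+2\{u,Dg\}-\{u,u,g\}$. The following formulas are those of \cite{Wu09,Su}, arranged for our use.

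\begin{lemma}\label{eqs}
We have
\begin{align}
(I-\HH)b&=2q-\{u,\bar\xi\},\label{eb}\\
(I-\HH)Db&=2Dq-\{u,\bar u\}-\{w,\bar\xi\}+2\{u,b\}+\{u,u,\bar\xi\},\label{eDb}\\
(I-\HH)(A-1)&=i\big(2Dq+\{u,\bar u\}+\{w,\bar\xi\}\big),\label{eA}\\
(I-\HH)(m+im\bar w)&=i\big(2D^2q+2iAq'+2\{w,\bar u\}+2\{u,\bar w\}-\{u,u,\bar u\}\big),\label{em}\\
D\theta&=2u-4\Re q-2\cK u-\{u,\xi-\bar\xi\}.\label{eDth}
\end{align}
Moreover $\cP\theta=G$ and $\cP D\theta=DG+imA\theta'$, where
\begin{equation}\label{eG}
G=\frac1{\pi i}\int(\Delta u)^2\Big(\frac1{(\Delta\bar\zeta)^2}-\frac1{(\Delta\zeta)^2}\Big)d\bar\zeta(\beta)
-\frac1{\pi i}\int\frac{\Delta\bar q\,\Delta(2u-\bar q)}{(\Delta\bar\zeta)^2}\,d\bar\zeta(\beta)-4Dq .
\end{equation}
\end{lemma}

\begin{proof}
Apply $D$ once and twice to $(I-\HH)\bar\xi=0$, using $D\bar\xi=\bar u-b$. This gives \eqref{eb} and \eqref{eDb}. Applying $D$ to $(I-\HH)\bar u=2q$ gives $(I-\HH)\bar w=2Dq+\{u,\bar u\}$. Inserting $\bar w=-i(A-1)-iA\bar\xi'$ yields \eqref{eA}. For \eqref{em}, apply $I-\HH$ to $(D^2+iA\pa)\bar u=m(\bar w-i)$. For \eqref{eDth}, differentiate $(I-\HH)(\zeta-\bar\zeta)$ and use $(I-\HH)u=2u-2\cK u-2\bar q$.

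Next, $\cP(\zeta-\bar\zeta)=-2\bar w$ and $[\cP,\HH]g=2\{u,Dg\}-\{u,u,g\}$. Integration by parts shows that $\{f,f,\zeta\}=2\{f,f\}$. Therefore
\[
\cP\theta=-4Dq-2\{u,u\}+\{u,u,\zeta-\bar\zeta\}=-4Dq-\{u,u,\bar\zeta\}.
\]
For the holomorphic function $f=\bar u-q$ we have $\{f,f,\zeta\}=2\{f,f\}=0$. Subtracting the conjugate of this identity gives \eqref{eG}. The equation for $D\theta$ follows from the last formula in \eqref{basic}.
\end{proof}

\subsection{Local theory}
\begin{thm}[{\cite[Theorem 2]{Su}}]\label{local}
Let $s\ge4$. Consider compatible data for \eqref{sys} with a chord-arc surface, $\inf a|z_\alpha|>0$, and $(\Lambda(z-\alpha),z_t,z_{tt})\in H^s\times H^{s+1/2}\times H^s$. There is a unique local solution, continuous in these spaces. It continues as long as $\norm{(z_t,z_{tt})}_{H^s}$ and the chord-arc constants stay bounded, and $a|z_\alpha|$, $|z_1-z_2|$ and $\dist(z_j,\Sigma)$ stay bounded below.
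\end{thm}

By \eqref{em}, $a_t/a$ is continuous in $H^s$. For our data the same is then true of $z_\alpha-1=(1-iz_{tt})/a-1$.

We use two standard approximations without further comment. Energy identities at top order are justified by mollification. The weighted norms are finite and continuous in time while the Sobolev norms stay small. To see this, commute with $R\arctan(\alpha/R)\pa$ in place of $L_0$, apply Gronwall's inequality on a bounded time interval, and let $R\to\infty$. The commutators of this field with $\cP$ and $T$ involve only derivatives of the weight, which are bounded uniformly in $R$.

\section{Bootstrap assumptions}

From now on
\[
\Upsilon=\tau^{1/2-\delta},\qquad\rho=\ep/\Upsilon,\qquad\nu=\lambda H^{-3/2},\qquad u^\circ=u-2\Re q .
\]
The waves have size $\rho$, and $\nu$ measures the effect of the vortices. Since $\lambda\tau\le H$, condition \eqref{param} gives
\begin{equation}\label{nu}
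\nu\le c_s\min(\ep,\tau^{-1}),\qquad\int_0^\infty\nu\,dt\le2c_s,\qquad\lambda\le\ep H^{1/2},\qquad\ep\tau^{3/4}\le c_sH .
\end{equation}
The free wave that we subtract is
\[
\Theta=\cos(t\Lambda)\,P_+P_{\le1}\big(\alpha\xi'|_{t=0}\big),\qquad\Theta_{tt}=i\Theta' .
\]
We check below that $\norm{\Theta'(0)}_2\le C_0\ep$. Hence $\norm{P_N\Theta_t}_2\le C_0\ep\min(N^{-1/2},t)$, and Bernstein's inequality gives
\begin{equation}\label{Theta}
\norm{\Theta'}_{H^s}+\norm{\Lambda\Theta_t}_{H^s}\le C_0\ep,\qquad\norm{\Theta_t}_{L^p\cap W^{s,\infty}}\le C_0\ep\tau^{2/p}.
\end{equation}
Let $W(k)=k^{7/8}$ for $k\le1$ and $W(k)=k^{s-5/8}$ for $k\ge1$. With a sum over both signs understood, define
\[
\cE=\norm{\psi_\pm}_{H^{s+1/2}},\qquad
\cY=\tau^{-2\delta}\norm{L_0\psi_\pm-(\Theta_t\pm i\Lambda\Theta)}_{H^{s-5/2}},\qquad
\cZ=\norm{W\hat\psi_\pm}_\infty .
\]

\subsection{Bootstrap assumptions}
We assume that on an interval $[0,T_*]$:
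\begin{itemize}
\item[(B1)] $\norm{\Lambda\xi}_{\cB^{s+1/2}}+\norm{u^\circ}_{\cB^{s+1/2}}+\norm w_{\cA^s}\le M\rho$;
\item[(B2)] $\norm{L_0\xi-\Theta}_{\dot H^{1/2}}+\norm{L_0u^\circ-\Theta_t}_2\le M\ep\tau^{2\delta}$;
\item[(B3)] $\cZ\le M\ep$;
\item[(B4)] $|z_1-z_2-1|\le1/2$ and $\dist(z_j,\Sigma(t))\ge H/20$.
\end{itemize}

\subsection{Bootstrap improvement}
Propositions \ref{pE}, \ref{pY} and \ref{pZ} show that (B1)--(B4) imply
\begin{equation}\label{improve}
\cE+\cY+\cZ\le C_0\ep\qquad\text{on }[0,T_*].
\end{equation}

\subsection{The closure of bootstrap assumptions}\label{s:close}
We now deduce the theorem from the results of Sections 4--6.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The initial time.} At $t=0$ we have $L_0=\alpha\pa$, and $\norm{\Lambda\xi_0}_{\cB^{s+1/2}}\le C_0\ep$ by \eqref{data}. In the given label, the condition on $\kappa_0=\kappa(\cdot,0)$ is the vanishing of $g=(I-\HH)(\bar\xi_0-(\kappa_0-\alpha))$ modulo constants. Its real part reads
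\[
(I-\cK)(\kappa_0-\alpha)=\Re(I-\HH)\bar\xi_0 .
\]
By Lemma~\ref{alg}, a Neumann series solves this with $\norm{\Lambda(\kappa_0-\alpha)}_{\cB^{s+1/2}}\le C_0\ep$. Then $g$ is imaginary and $(I+\HH)g=0$, so $(I+\cK)g=0$ and $g=0$. The same construction continues $\kappa$ past any time at which $\xi$ is small.

Since $\kappa_0(0)=0$, composition with $\kappa_0^{-1}$ preserves the weighted norms. Thus $\Lambda\xi$ and $u$ are bounded by $C_0\ep$ in $\cB^{s+1/2}$ and $\cA^{s+1/2}$ respectively. At $t=0$, the bounds for $q$ and $Dq$ in Lemma~\ref{lq} use only this information. Equation \eqref{eA}, with $w=i(A\zeta'-1)$, is a linear contraction for $A-1$ in $\cA^s$. It gives $\norm w_{\cA^s}\le C_0\ep$. Also $2P_-\xi=(\bar\HH+\mathbb H)\xi$ is $O(\ep^2)$ in $\cB^{s+1}$, which gives (B2). Finally, (B3) follows from \eqref{Zsob}. So Theorem~\ref{local} applies, and (B1)--(B3) hold initially with $C_0$ in place of $M$.

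\emph{Continuation.} Lemma~\ref{lv} improves (B4). By \eqref{improve}, \eqref{Theta} and \eqref{disp}, we have $\norm{\psi_\pm}_{\cB^{s+1/2}}\le C_0\rho$. Lemma~\ref{exp}(a) and \eqref{improve} then give (B1)--(B3) with $C_0+C(\ep+c_s)$ in place of $M$. This is less than $M/2$ by our choice of constants. Hence the assumptions hold as long as the solution exists. In Wu's parametrization, \eqref{m1}--\eqref{m3} now follow from (B1), \eqref{sharp2} and Lemmas \ref{lv} and \ref{lq}.

\emph{Lagrangian labels.} We have $\partial_t\log\kappa_\alpha=b'\circ\kappa$. By Lemma~\ref{coef}, $\int\norm{b'}_{W^{s-3,\infty}}dt\lesssim\ep+c_s$. Hence $\norm{\kappa_\alpha-1}_{W^{s-3,\infty}}\lesssim\ep+c_s$, and the pointwise bounds transfer. For $\sigma\in\{s,s+\frac12\}$ the chain rule gives
\[
\norm{f\circ\kappa}_{H^\sigma}\lesssim\norm f_{H^\sigma}+\norm{f'}_{W^{3,\infty}}\norm{\kappa_\alpha-1}_{H^{s-1/2}}.
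\]
By Lemma~\ref{exp}(b), \eqref{sharp}, \eqref{A1} and \eqref{tame}, we have $\norm b_{H^{s+1/2}}\lesssim\ep^2\tau^{-1/2}+\nu$. Taking $f=b$ and applying Gronwall's inequality gives $\norm{\kappa_\alpha-1}_{H^{s-1/2}}\lesssim1+\ep^2\tau^{1/2}$. For $f=u$ and $f=w$, the right side above is therefore at most
\[
C\ep+C(\ep\tau^{-1/2}+\nu)(1+\ep^2\tau^{1/2})\lesssim\ep .
\]
Since also $A=1+O(\ep)$, all quantities in the continuation criterion are controlled. The solution is global.
\end{proof}

\section{Consequences of the bootstrap assumptions}

\subsection{Point-vortex trajectories}
Let $d=z_1-z_2$ and $U_j=U(z_j)$. The symbol $r_n$ denotes any product of $n$ factors $(\zeta-z_j)^{-1}$.

\begin{lemma}\label{lv}
We have $|d-1|\lesssim c_s$, $|\dot z_j+\frac{i\lambda}{2\pi}|\lesssim c_s\lambda$ and $\dist(z_j,\Sigma(t))\ge H/10$.
\end{lemma}

\begin{proof}
Let $\zeta(\alpha_*)$ be a point of the surface nearest to $z_1$. By (B1) and (B4), $|\zeta-z_j|\gtrsim H+|\alpha-\alpha_*|$. Hence $\norm{r_n}_{H^{s+1}}\lesssim H^{1/2-n}$. In particular $\norm q_{H^{s+1}}\lesssim\nu$, $\norm u_{H^{s+1/2}}\lesssim\ep$ and $\norm u_\infty\lesssim\rho+\nu$. The field $q$ contributes nothing to Cauchy's formula, so
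\begin{equation}\label{Uj}
U_j=-\frac1{2\pi i}\int\frac{\bar u\,\zeta'}{\zeta-z_j}\,d\alpha,\qquad|U_j|\lesssim\ep H^{-1/2},\qquad|\dot d|=|U_1-U_2|\lesssim\ep H^{-3/2}.
\end{equation}
By \eqref{param}, $|U_j|\lesssim c_s\lambda$ and $t|\dot d|+\int_0^t|\dot d|\lesssim\ep\lambda^{-1}H_0^{-1/2}\le c_s$. This proves the first two claims and gives $\Im z_j\le-H/7$. A surface particle has height at most $1+\int_0^t\norm u_\infty\le1+C(\ep\tau^{3/4}+c_s)\le H/100$.
\end{proof}

\subsection{Bounds for the dipole field}
\begin{lemma}\label{lq}
We have $\norm q_{\cV^{s+1}}\lesssim\nu$, $\norm{q'}_{W^{s-3,\infty}}\lesssim\lambda H^{-3}$ and
\[
\norm{Dq}_{\cV^s}+\norm{D^2q}_{\cV^s}+\norm{Dq}_{W^{s,1}}\lesssim\ep\nu .
\]
\end{lemma}

\begin{proof}
Equation \eqref{eb} and the last sentence of Lemma~\ref{alg} give $\norm b_\infty\lesssim\rho+\nu$. Since $\zeta_t=u-b\zeta'$ and $|z_0(0)|\le H_0$, it follows that $t\norm{\zeta_t}_\infty+|\zeta(0,t)|\lesssim H$. Also $|z_j|+t|\dot z_j|\lesssim H$. Therefore $|\alpha_*|\lesssim H$ and
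\[
|L_0(\zeta-z_j)|\lesssim H+|\alpha|\lesssim|\zeta-z_j| .
\]
Derivatives of $L_0\zeta$ are controlled by $\norm{(L_0\xi)'}_{H^{s-3}}\lesssim\ep\tau^{2\delta}$. Hence $\norm{r_n}_{\cV^{s+1}}\lesssim H^{1/2-n}$, and the bounds for $q$ follow. By (B1), (B2) and \eqref{Theta}, each factor $u$ or $w$ multiplying $r_n$ contributes a factor $C\ep$ to its bound in $\cV^s$.

For a function of time put $\norm c_\circ=|c|+\tau^{-2\delta}t|\dot c|$. Both $U_j$ and $\dot U_j$ are combinations of integrals of
\[
\bar u\,r_1\zeta',\qquad\bar w\,r_1\zeta',\qquad\bar u\,r_1u',\qquad\bar u\,(u-\dot z_j)\,r_2\zeta' .
\]
We use $\frac t2\frac d{dt}\int g\,d\alpha=\int(L_0g+g)\,d\alpha$. The part $\Theta_t\in L^p$ of $L_0u$ is paired with $r_1\in L^{p'}$, and the Cauchy--Schwarz inequality handles the rest. This gives $\norm{U_j}_\circ\lesssim\ep$, hence $\norm{\dot z_j}_\circ\lesssim\lambda+\ep$, and then $\norm{\dot U_j}_\circ\lesssim\ep$. By \eqref{sys},
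\[
\norm d_\circ\lesssim1,\qquad\norm{\dot d}_\circ+\norm{\ddot d}_\circ+\norm{\ddot z_j}_\circ\lesssim\ep,\qquad\norm{\dot z_j}_\circ\lesssim\lambda+\ep\lesssim\ep H^{1/2}.
\]
Now $\lambda^{-1}Dq$ is a combination of $\dot d\,r_2$ and $d(u-\dot z_j)r_3$. Likewise $\lambda^{-1}D^2q$ is a combination of
\[
\ddot d\,r_2,\qquad\dot d(u-\dot z_j)r_3,\qquad d(w-\ddot z_j)r_3,\qquad d(u-\dot z_j)(u-\dot z_l)r_4 .
\]
All six are $O(\ep H^{-3/2})$ in $\cV^s$. The first two satisfy the same bound in $W^{s,1}$, by \eqref{Uj} and $\norm{r_n}_{W^{s,1}}\lesssim H^{1-n}$ for $n\ge2$.
\end{proof}

\subsection{Comparison estimates for the good unknowns}
Let $\cR_n^\sigma$ be the class of sums $f=f_1+f_2$ with $\norm{f_1}_{\cA^\sigma}\lesssim\rho^n$ and $\norm{f_2}_{\cV^\sigma}\lesssim\ep\nu$. Such a function satisfies
\begin{equation}\label{R}
\norm f_{W^{s-2,\infty}}\lesssim\norm f_{\cA^\sigma}\lesssim\rho^n+\ep\nu,\qquad\norm f_{\cV^\sigma}\lesssim\ep\rho^{n-1}+\ep\nu\qquad(\sigma\ge s).
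\end{equation}
The leading terms of the equations are
\[
b_2=-2\Re P_+(\ph_1\bar\ph_0'),\qquad Z_j=P_+\partial_0(\ph_1\bar\ph_j')\quad(j=0,1),\qquad G_3=\cG(\ph_1,\ph_1,\ph_0),
\]
where $\cG(f_1,f_2,g)=-\frac2{\pi i}\int h^{-3}\Delta f_1\Delta f_2\Delta\bar g\,d\beta$.

\begin{lemma}\label{exp}
\begin{itemize}
\item[(a)] The functions $\Lambda(\xi-\ph_0)$, $\Lambda(\theta-2\ph_0)$, $u^\circ-\ph_1$ and $D\theta-2\ph_1$ lie in $\cR_2^{s+1/2}$. The functions $w-\ph_2$ and $D^2\theta-2\ph_2$ lie in $\cR_2^s$. In particular $\cE+\cY\lesssim\ep$.
\item[(b)] We have $b-b_2-2\Re q\in\cR_3^{s+1/2}$. The functions $Db+2\Re Z_0$, $A-1+2\Im Z_0$ and $m+4\Im Z_1+2\Re q'$ lie in $\cR_3^s$.
\item[(c)] The functions $G-G_3$ and $DG-\partial_0G_3$ lie in $\cR_4^s$. Moreover $G=G_3+G_v+O_{L^2}(\ep\rho^3+\nu\rho)$, where $\langle k\rangle^s|\hat G_v|\lesssim\ep\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
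Substitute $u=u^\circ+2\Re q$ in Lemma~\ref{eqs}, and expand all kernels in powers of $\Delta\xi/h$ and its conjugate. To a term containing $q$, $Dq$ or $D^2q$ we apply Lemma~\ref{alg} with $\Upsilon=1$. Unless it is $q$ or $q'$ alone, it is $O(\ep\nu)$ in $\cV^\sigma$. Any other term of degree $n$ is $O((C\rho)^n)$ in $\cA^\sigma$, so the series converge. Here $\sigma=s+\frac12$ in \eqref{eb} and \eqref{eDth}, and $\sigma=s$ elsewhere.

The real parts of \eqref{eb}--\eqref{em} are solved by Neumann series. Indeed, $\cK$ and $f\mapsto(I-\HH)(f\bar w)$ have norm $O(\rho)$ on $\cA^\sigma$ and $O(\ep)$ on $\cV^\sigma$ for the relevant $\sigma$. Thus $b-2\Re q$, $Db$, $A-1$ and $m+2\Re q'$ lie in $\cR_2^\sigma$, and $G\in\cR_3^s$.

Next, $\theta-2\xi=-2\cK\xi$ and $2P_-\theta=(\mathbb H-\HH)\theta$ are $O(\rho^2)$ in $\cB^{s+1}$. Part (a) follows from this, from \eqref{eDth}, and from
\[
2P_-D\theta=(\mathbb H-\HH)D\theta-\{u,\theta\},\qquad w=i\xi'+i(A-1)\zeta',\qquad D^2\theta=iA\theta'+G .
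\]

By (a), we may replace $(\xi,u^\circ,w)$ by $(\ph_0,\ph_1,\ph_2)$ in the terms of lowest degree. If $f$ and $g$ have positive frequencies, then $[f,\mathbb H]\bar g'=2P_+(f\bar g')$. This gives (b).

The cubic part of the first integral in \eqref{eG} is $\frac2{\pi i}\int h^{-3}(\Delta\ph_1)^2\Delta(\ph_0-\bar\ph_0)\,d\beta$. The term without a conjugate vanishes by Cauchy's theorem, leaving $G_3$. Under the integral signs in \eqref{eG}, $D$ acts by the Leibniz rule with $\zeta\mapsto u\mapsto w$ and $q\mapsto Dq$. So the cubic part of $DG$ is $\partial_0G_3$.

For the last claim, consider a term of $G$ with one argument that is $O(\nu)$ in $L^2$ and another with $|\cdot|_*\lesssim\rho$. It is $O(\nu\rho)$ in $L^2$ by \eqref{A1}. The only vortex terms not of this kind form
\[
G_v=-4Dq-\frac1{\pi i}\int h^{-2}\Delta\bar q\,\Delta(2q+\bar q)\,d\beta .
\]
Since $\frac1\pi\int h^{-2}\Delta f\Delta g\,d\beta=f\Lambda^2g+g\Lambda^2f-\Lambda^2(fg)$, we get $\langle k\rangle^s|\hat G_v|\lesssim\norm{Dq}_{W^{s,1}}+\norm q_{H^{s+1}}^2\lesssim\ep\nu$.
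\end{proof}

\subsection{Dispersive bounds}
The equation $\cP\theta=G$ can be written as
\begin{equation}\label{flat}
\begin{aligned}
\partial_t\ph_0&=\ph_1+\cN_0,&\cN_0&=-\tfrac12P_+(b\theta'),\\
\partial_t\ph_1&=\ph_2+\cN_1,&\cN_1&=\tfrac12P_+\big(G+i(A-1)\theta'-b(D\theta)'\big).
\end{aligned}
\end{equation}
Let $f_\pm=e^{\mp it\Lambda}\psi_\pm$ be the profiles, and put $\ep_1=\ep+\cE+\cY$.

\begin{lemma}\label{ldisp}
We have
\begin{gather}
\norm{k\partial_k\hat f_\pm}_{L^2(k\sim N)}\le C_0\ep_1(N^{-1/2}+\tau^{2\delta})\langle N\rangle^{5/2-s},\label{prof}\\
W(k)|\hat\psi_\pm(k)|\le C_0\ep_1\tau^\delta[k]^{-1/8},\label{Zsob}\\
\tau^{1/2}\norm{\psi_\pm}_{\dot B^{1/2}_{\infty,1}\cap\dot B^{s-3/2}_{\infty,1}}+\Upsilon\norm{\psi_\pm}_{B^{s-3/2+1/p}_{p,1}}\le C_0(\ep_1+\cZ).\label{disp}
\end{gather}
\end{lemma}

\begin{proof}
Put $\cN_\pm=\cN_1\pm i\Lambda\cN_0$. Lemma~\ref{exp} and \eqref{nu} give $t\norm{\cN_\pm}_{H^{s-2}}\le Ct(\ep\rho^2+\ep\nu)\le\ep\tau^{2\delta}$. Now \eqref{prof} follows from \eqref{Theta} and
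\[
k\partial_k\hat f_\pm=-e^{\mp it\sqrt k}\,\mathcal F\big(L_0\psi_\pm+\psi_\pm-\tfrac t2\cN_\pm\big).
\]
For $g=P_Nf_\pm$ we deduce
\begin{equation}\label{L1}
N^{3/4}\norm g_1\le C_0N^{3/4}\norm{\hat g}_2^{1/2}\norm{\partial_k\hat g}_2^{1/2}\le C_0\ep_1
\begin{cases}1+N^{1/4}\tau^\delta,&N\le1,\\ \tau^\delta N^{5/4-s},&N\ge1.\end{cases}
\end{equation}
This implies \eqref{Zsob}.

On the support of $\hat g$, the phase $\alpha k\pm t\sqrt k$ has second derivative of size $\ell^{-2}$, where $\ell=t^{-1/2}N^{3/4}$. Hence
\[
\norm{P_N\psi_\pm}_\infty\le C_0\min\big\{\ell\norm g_1,\ \ell\norm{\hat g}_\infty+\ell^{3/2}\norm{\partial_k\hat g}_2\big\}.
\]
The first bound is van der Corput's lemma. For the second, integrate by parts outside the $\ell$-neighbourhood of the point where the derivative of the phase is smallest. Use the second bound for $\tau^{-4\delta}\le N\le\tau^{8\delta}$, where its last term is at most $C_0\ep_1t^{-3/4+C_0\delta}$. Use the first bound and \eqref{L1} for the other $N$. For $t\le1$ use Bernstein's inequality instead. The result is
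\[
\tau^{1/2}\norm{P_N\psi_\pm}_\infty\le C_0(\ep_1+\cZ)
\begin{cases}\min(N^{-1/8},\tau^{\delta/2}),&N\le1,\\ N^{11/8-s},&N\ge1.\end{cases}
\]
Summation gives the first part of \eqref{disp}. For the second, interpolate with $L^2$, which costs $\tau^{1/p}=\tau^{\delta/4}$. The sum over $\tau^{-2}\le N\le1$ costs a logarithm, and Bernstein's inequality handles $N\le\tau^{-2}$.
\end{proof}

In particular,
\begin{gather}
\norm{(\ph_0,\ph_1,\ph_2)}_{\dot B^1_{\infty,1}\cap\dot B^{s-2}_{\infty,1}}+\norm{(\ph_1,\ph_2)}_{\dot B^{1/2}_{\infty,1}}\lesssim\ep\tau^{-1/2},\label{sharp}\\
\norm{(\xi',w)}_{W^{s-2,\infty}}+\norm{\pa(u^\circ,\theta,D\theta,D^2\theta)}_{W^{s-3,\infty}}\lesssim\ep\tau^{-1/2}.\label{sharp2}
\end{gather}
The second line uses Lemma~\ref{exp}(a).

\subsection{Bounds for $b$ and $A-1$}
Let $K=\tau^\eta$. We call $\mu_+\psi_++\mu_-\psi_-$ a \emph{band-limited wave} if the multipliers $\mu_\pm$ are supported in $[k]\le8K$ and satisfy $|\mu_\pm|+|\partial_k\mu_\pm|\lesssim K^{2s}$. We fix $\eta$ so small that each of the finitely many powers $K^{C_0}$ below is at most $\tau^{1/20}$.

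\begin{lemma}\label{lnull}
If $f$ and $g$ are band-limited waves, then $\partial_0(f\bar g)$ and $\pa(f\bar g)$ are $O(\ep^2\tau^{-4/3})$ in $H^{s+3}$.
\end{lemma}

\begin{proof}
We may assume $t\ge1$. Let $\Omega=\alpha\partial_0+\frac i2t$. The transition-of-derivatives identity of \cite{SW} is
\begin{equation}\label{null}
\tfrac{it}2\,\partial_0(f\bar g)=\Omega f\,\partial_0\bar g-\partial_0f\,\overline{\Omega g},
\end{equation}
as one sees by expanding the right side. The Fourier transform of $\Omega(\mu\psi_\pm)$ is $\mp e^{\pm it\sqrt k}\partial_k(\sqrt k\,\mu\hat f_\pm)$. So $\norm{\Omega f}_2\lesssim\ep K^{C_0}\tau^{2\delta}$ by \eqref{prof}, while $\norm{\partial_0g}_\infty\lesssim\rho K^{C_0}$. Hence $\norm{\partial_0(f\bar g)}_2\lesssim\ep^2K^{C_0}\tau^{-3/2+3\delta}$, and each derivative costs a factor $K$. Finally, $\partial_0^2f=if'$ implies $\pa(f\bar g)=i\partial_0(f\partial_0\bar g-\bar g\,\partial_0f)$.
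\end{proof}

Put $\omega_0=\ep^2\tau^{-1-\eta/4}$ and $\omega=\omega_0+\nu$. Then $\rho^2K^{-1/2}\le\omega_0$ and $\int\omega\,dt\lesssim\ep^2+c_s$.

\begin{lemma}\label{coef}
For $g\in\{b_2',Z_0,Z_1\}$ we have $\norm g_{W^{s-3,\infty}}\lesssim\omega_0$ and $\rho\norm g_{H^{s-1}}\lesssim\ep\omega_0$. For $g\in\{b',Db,A-1,m\}$ the same bounds hold with $\omega$ in place of $\omega_0$.
\end{lemma}

\begin{proof}
The first three functions are built from pieces $P_+\partial(P_N\ph_1\,\overline{P_{N'}\ph_j'})$, where $j\le1$ and $\partial\in\{\partial_0,\pa\}$. A piece vanishes unless $N'\lesssim N$, so $\partial$ costs at most $N^{1/2}\langle N\rangle^{1/2}$. We have
\[
\norm{P_N\ph_1}_2\lesssim\ep\langle N\rangle^{-s-1/2},\qquad\norm{P_N\ph_1}_p\lesssim\rho\langle N\rangle^{3/2-1/p-s},\qquad\norm{P_{N'}\ph_j'}_\infty\lesssim\rho[N']^{-1/2}.
\]
So the piece is $O(\ep\rho([N][N'])^{-1/2})$ in $H^{s-1}$. By Bernstein's inequality it is $O(\rho^2([N][N'])^{-1/2})$ in $W^{s-3,\infty}$. The pieces with $[N]>K$ or $[N']>K$ therefore sum with a gain $K^{-1/2}$. Lemma~\ref{lnull} applies to the remaining $O(\log^2(2K))$ pieces. The second assertion follows from Lemma~\ref{exp}(b) and \eqref{R}.
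\end{proof}

\subsection{The cubic term}
Split $\ph_j=\ph_j^l+\ph_j^\sharp+\ph_j^h$ by smooth real cutoffs at the frequencies $1/K$ and $K$, and put $\ph_j^\flat=P_{\le K/100}\ph_j^\sharp$. A superscript on an expression means that it is applied to each $\ph_j$ in that expression. Let
\[
\Phi=\pa^s\ph_2,\qquad V=\ph_1\bar\ph_0'',\qquad V_1=\ph_0'\bar\ph_1' .
\]

\begin{lemma}\label{cubic}
With errors measured in $L^2$,
\begin{align*}
P_+G_3&=2P_+(V^\sharp\ph_1^\sharp)+O(\ep\omega_0),\\
P_+\pa^s\partial_0G_3&=P_+(2V^\sharp\Phi^\sharp+4V^\flat\Phi^h)+O(\ep\omega_0),\\
\pa^sZ_j&=\Phi^h\,\overline{\pa\ph_j^\flat}+O(\ep\rho K^{-1/2}).
\end{align*}
\end{lemma}

\begin{proof}
The kernel $2/(\pi ih^3)$ is that of $\mathbb H\pa^2=2P_-\pa^2-\pa^2$. Hence $-\cG(f_1,f_2,g)$ is the triple commutator $[f_1,[f_2,[\bar g,\mathbb H\pa^2]]]$ applied to $1$. A triple commutator with $\pa^2$ vanishes. For arguments with positive frequencies we obtain
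\begin{equation}\label{exact}
P_+\cG(f_1,f_2,g)=2P_+\big(f_1f_2\bar g''-f_1P_-(f_2\bar g)''-f_2P_-(f_1\bar g)''\big).
\end{equation}

Call $g$ \emph{small} if $|g|_*\lesssim\rho K^{-1/2}$ and $\norm g_{\dot H^s}\lesssim\ep K^{-1/2}$. All $\ph_j^l$ are small. For $j=0,1$, so are $\ph_j^h$ and $\ph_j^\sharp-\ph_j^\flat$. By \eqref{tame}, a term of $\partial_0G_3$ or $Z_j$ with a small argument is an acceptable error in $\dot H^s$. The same holds for $G_3$ in $L^2$: apply \eqref{A1} with $\vartheta=0$, placing in $L^2$ one of the other arguments that comes from $\ph_1$.

In $\partial_0G_3=2\cG(\ph_2,\ph_1,\ph_0)+\cG(\ph_1,\ph_1,\ph_1)$ and in $Z_j$, the function $\ph_2$ occurs at most once in each term. Up to acceptable errors we may therefore replace
\[
G_3\ \text{ by }\ G_3^\sharp,\qquad
\partial_0G_3\ \text{ by }\ \partial_0G_3^\sharp+2\cG(\ph_2^h,\ph_1^\flat,\ph_0^\flat),\qquad
Z_j\ \text{ by }\ Z_j^\sharp+\ph_2^h\,\overline{\pa\ph_j^\flat}.
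\]
In the last formula we used that $P_+$ annihilates the product containing $\overline{\ph_2^h}$. Now apply \eqref{exact}, noting that $P_-(\ph_2^h\overline{\ph_0^\flat})=0$. By Lemma~\ref{lnull}, the remaining terms containing $P_-$ are errors. So are $Z_j^\sharp$ and all terms in which $\partial_0$ or $\pa$ falls on $V^\sharp$ or $V^\flat$. Finally, in $\pa^s(\ph_2^h\overline{\pa\ph_j^\flat})$, a term with $a\ge1$ derivatives on the second factor is $O(\ep K^{-a}\cdot\rho K^{a-1})$.
\end{proof}

The potentials are slowly varying and almost imaginary. Indeed,
\[
\Re V_1=\tfrac12\partial_0|\ph_0'|^2,\qquad\Re V=\pa\Re(\ph_1\bar\ph_0')-\Re V_1 .
\]
Thus Lemma~\ref{lnull} gives
\begin{equation}\label{pot}
\norm{\Re Q}_\infty+\norm{Q'}_\infty\lesssim\ep^2\tau^{-4/3}\qquad\text{for }Q\in\{V^\sharp,V^\flat,V_1^\flat\}.
\end{equation}
For a real multiplier $\chi$ put $|\chi|_\diamond=\norm\chi_\infty+\norm{\mathcal F^{-1}\partial_k\chi}_1$. The kernel formula gives $\norm{[\chi,Q]}_{L^2\to L^2}\lesssim|\chi|_\diamond\norm{Q'}_\infty$. Up to such commutators, $\chi_2Q\chi_1+\chi_1\bar Q\chi_2$ equals $2(\Re Q)\chi_1\chi_2$. Hence, for any bounded Lipschitz $Q$,
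\begin{equation}\label{skew}
|\Re\langle Q\chi_1g,\chi_2g\rangle|\lesssim\big(\norm{\Re Q}_\infty+\norm{Q'}_\infty\big)|\chi_1|_\diamond|\chi_2|_\diamond\norm g_2^2 .
\end{equation}
The cutoffs defining $\ph^\sharp$ and $\ph^h$ have $|\chi|_\diamond\lesssim K$.

\section{Energy estimates}

Wu's energy is $E(F)=\int\big(A^{-1}|DF|^2+iF\bar F'\big)\,d\alpha$. Differentiating it in Lagrangian coordinates gives
\begin{equation}\label{dE}
\frac d{dt}E(F)=2\Re\langle\cP F,A^{-1}DF\rangle-\int\frac mA|DF|^2\,d\alpha .
\end{equation}
Since $\frac12\le A\le2$,
\begin{equation}\label{coer}
\tfrac12\norm{DF}_2^2+\norm{P_+F}_{\dot H^{1/2}}^2\le E(F)+\norm{P_-F}_{\dot H^{1/2}}^2 .
\end{equation}
From $[\pa,D]=b'\pa$ we obtain
\begin{equation}\label{comm}
[\pa^n,\cP]f=\sum_{j=1}^n\binom nj\Big(2\pa^jb\,\pa^{n+1-j}Df+\pa^j(Db-iA)\,\pa^{n+1-j}f\Big)+\sum c_{ijl}\,\pa^ib\,\pa^jb\,\pa^lf .
\end{equation}
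In the last sum $i,j,l\ge1$ and $i+j+l=n+2$. By interpolation, only the lowest and the highest energies are needed.

\subsection{Energy estimates without vector fields}
\begin{prop}\label{pE}
We have $\cE\le C_0\ep$.
\end{prop}

\begin{proof}
Let $F=\pa^sD\theta$, and write $\equiv$ for equality up to $O_{L^2}(\ep\omega)$. We have
\[
\cP F=\pa^s(DG+imA\theta')-[\pa^s,\cP]D\theta .
\]
Expand this by the Leibniz rule and \eqref{comm}, and consider the coefficients $b'$, $Db$, $A-1$ and $m$. If a coefficient carries at most $s-3$ derivatives, place it in $L^\infty$. If it carries $s-2$ or $s-1$, place it in $L^2$ and the factor involving $\theta$ in $L^\infty$. By Lemma~\ref{coef} all these terms are $\equiv0$. Only $\pa^sDG$, $\pa^sm$ and $\pa^s(Db-iA)$ remain, and Lemma~\ref{exp} gives
\[
\cP F\equiv\pa^s\partial_0G_3-8i\,\Im(\pa^sZ_1)\,\ph_0'+4\,\overline{\pa^sZ_0}\,\ph_1' .
\]
We may replace the factors $\ph_j'$ by $\pa\ph_j^\flat$, since the difference is $O(\rho K^{-1/2})$ in $L^\infty$. Apply Lemma~\ref{cubic}. The terms containing $\overline{\Phi^h}$ have negative frequencies, so
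\[
P_+\cP F\equiv P_+\big(2V^\sharp\Phi^\sharp+4(V^\flat-V_1^\flat)\Phi^h\big),\qquad P_+\cP\theta\equiv2P_+(V^\sharp\ph_1^\sharp).
\]
Both $\cP F$ and $\cP\theta$ are $O(\ep\rho^2+\ep\omega)$ in $L^2$. By Lemma~\ref{exp}, $A^{-1}DF-2\Phi$ and $A^{-1}D\theta-2\ph_1$ are $O(\ep\rho+\ep\nu)$ in $L^2$. Therefore \eqref{dE} gives
\begin{align*}
\tfrac d{dt}E(F)&=4\Re\big\langle2V^\sharp\Phi^\sharp+4(V^\flat-V_1^\flat)\Phi^h,\Phi\big\rangle+O(\ep^2\omega),\\
\tfrac d{dt}E(\theta)&=8\Re\langle V^\sharp\ph_1^\sharp,\ph_1\rangle+O(\ep^2\omega).
\end{align*}
By \eqref{pot} and \eqref{skew}, both right sides are $O(\ep^2\omega)$. So both energies are at most $C_0\ep^2+C\ep^2(\ep^2+c_s)$. By Lemma~\ref{exp}(a), $P_-\theta$ and $P_-F$ are $O(\ep^2)$ in $\dot H^{1/2}$. Now \eqref{coer} bounds $\norm{\ph_1}_2$, $\norm{\ph_0}_{\dot H^{1/2}}$, $\norm\Phi_2$ and $\norm{\ph_1}_{\dot H^{s+1/2}}$ by $C_0\ep$.
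\end{proof}

\subsection{Energy estimates for vector fields}
Here we use the sharp decay rate, and no further cancellation is needed.

\begin{lemma}\label{lL}
We have
\[
\norm g_{H^{s-3}}+\norm{L_0g}_{H^{s-3}}\lesssim\tau^{2\delta}
\begin{cases}\ep^2\tau^{-1/2}+\nu,&g\in\{b,Db,A-1,m\},\\ \ep^3\tau^{-1}+\ep\nu,&g\in\{G,DG\}.\end{cases}
\]
\end{lemma}

\begin{proof}
The remainders in Lemma~\ref{exp} and the terms in $q$ satisfy these bounds, by \eqref{R} and Lemma~\ref{lq}. The leading terms are operators $T$ with $n=1$ or $n=2$. Their arguments are among the $\ph_j$ and $\bar\ph_j$, and at most one has $j=0$. We need the bound $\ep^{n+1}\tau^{2\delta-n/2}$, which dominates $\ep\rho^n$. This covers $T$ itself. By \eqref{LT} it remains to let $L_0$ fall on one argument.

In $\dot H^{s-3}$, use \eqref{A2} with $\vartheta=0$, \eqref{A3} and \eqref{sharp}. In $L^2$, use \eqref{A1} as follows. By (B1), (B2) and Lemma~\ref{exp}(a),
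\[
\norm{L_0\ph_0-\Theta}_{\dot H^{1/2}}+\norm{L_0\ph_1-\Theta_t}_2+\norm{L_0\ph_2}_2\lesssim\ep\tau^{2\delta}.
\]
For these three functions take $\vartheta=\frac12,0,0$. Each other argument then contributes $\ep\tau^{-1/2}$, by \eqref{sharp}. For $\Theta\in\dot H^1$ and $\Theta_t\in\dot H^{1/2}$ take $\vartheta=1$ and $\vartheta=\frac12$. These norms are $O(\ep)$ without growth, and each other argument contributes $\rho$.
\end{proof}

\begin{prop}\label{pY}
We have $\cY\le C_0\ep$.
\end{prop}

\begin{proof}
With $\tilde b=\frac12b-L_0b$ we have $[D,L_0]=\frac12D+\tilde b\,\pa$. Therefore
\[
\cP L_0f=(L_0+1)\cP f+2\tilde b\,(Df)'-\big(L_0(Db-iA)+2\tilde b\,b'\big)f' .
\]
Let $\mu=\ep\tau^{2\delta}(\ep^2\tau^{-1}+\nu)$. For $f=\theta$ and $f=D\theta$, the right side is $O(\mu)$ in $H^{s-3}$. This follows from Lemma~\ref{lL} and \eqref{sharp2}, together with Lemma~\ref{coef} for the term $mL_0(A\theta')$. Set
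\[
F_0=L_0\theta-2\Theta,\qquad F_1=\pa^{s-3}L_0D\theta .
\]
By \eqref{comm} and Lemma~\ref{coef}, $[\pa^{s-3},\cP]L_0D\theta$ is $O(\ep\tau^{2\delta}\omega)$ in $L^2$. By \eqref{Theta},
\[
\cP\Theta=2b\Theta_t'+b^2\Theta''+\big(Db-i(A-1)\big)\Theta'=O_{L^2}(\ep\rho^2+\ep\nu).
\]
Hence $\norm{\cP F_j}_2\lesssim\mu$. By Lemma~\ref{exp}(a), up to $O_{L^2}(\ep^2\tau^{2\delta})$ we have
\[
DF_0=2(L_0\ph_1-\Theta_t)+\ph_1,\qquad DF_1=\pa^{s-3}(2L_0\ph_2+\ph_2),\qquad\Lambda P_-F_j=0 .
\]
In particular $\norm{DF_j}_2\lesssim\ep\tau^{2\delta}$. Integrating \eqref{dE} gives $E(F_j)\le C_0\ep^2+C\ep^2(\ep^2+c_s)\tau^{4\delta}$. Finally, $P_+F_0=2(L_0\ph_0-\Theta)$ and $P_+F_1=2\pa^{s-3}L_0\ph_1$. The claim follows from \eqref{coer}, \eqref{Theta} and Proposition~\ref{pE}.
\end{proof}

\section{Decay estimates}

By \eqref{disp}, the decay estimate reduces to a pointwise bound for the spectral energy density
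\[
e(t,k)=|\hat\ph_1|^2+k|\hat\ph_0|^2=\tfrac12\big(|\hat f_+|^2+|\hat f_-|^2\big).
\]

\begin{prop}\label{pZ}
We have $\cZ\le C_0\ep$.
\end{prop}

\begin{proof}
By Section 5, $\ep_1\le C_0\ep$. Fix $k_0>0$. As long as $\tau^{8\delta}\le[k_0]$, \eqref{Zsob} gives $W(k_0)^2e(t,k_0)\le C_0\ep^2$. Divide the later times into intervals $\tau_0\le\tau\le2\tau_0$, where $\tau_0=2^n[k_0]^{1/(8\delta)}$ and $n\ge0$. On such an interval, every fixed power of $k_0$ is at most $\tau_0^{C_0\delta}$.

Let $\chi\ge0$ be a standard bump function of integral one, supported in $|k-k_0|\le\ell$, where $\ell=\frac12k_0\tau_0^{-\eta/20}$. Then $|\chi|_\diamond\le C_0(\ell^{-1}+\ell^{-2})\le C_0\tau_0^{\eta/8}$.

\emph{The density is almost constant across the band.} By \eqref{prof} and \eqref{Zsob},
\begin{equation}\label{avg}
\Big|e(t,k_0)-\int\chi e\,dk\Big|\le C_0\ell^{1/2}\norm{\partial_ke}_{L^2(k\sim k_0)}\le C_0\ep^2\tau_0^{-\eta/40+C_0\delta}.
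\end{equation}

\emph{The energy in the band is almost conserved.} Since $\Lambda^2\ph_0=-\ph_2$, equation \eqref{flat} gives
\[
\frac d{dt}\int\chi e\,dk=2\Re\langle\cN_1,\chi\ph_1\rangle-2\Re\langle\cN_0,\chi\ph_2\rangle .
\]
We apply Lemmas \ref{exp}, \ref{coef} and \ref{cubic}, placing $b-b_2$ and $A-1$ in $L^2$. Up to $O_{L^2}(\ep\omega_0+\nu\rho)$ we get
\[
\cN_0=P_+(ib_2\ph_2),\qquad\cN_1=P_+\big(V^\sharp\ph_1^\sharp-b_2\ph_1'+\tfrac12G_v\big).
\]
Here $\nu\rho\le c_s\ep\tau^{-3/2+\delta}$. The terms with $V^\sharp$ and $ib_2$ are bounded by \eqref{skew}, using \eqref{pot} and $\norm{b_2'}_\infty\lesssim\omega_0$. For the transport term,
\[
2\Re\langle b_2\ph_1',\chi\ph_1\rangle=\big\langle[\chi,b_2]\ph_1'-b_2'\chi\ph_1,\ph_1\big\rangle=O(\ep^2\omega_0|\chi|_\diamond).
\]
For the vortex term, Lemma~\ref{exp}(c) and (B3) give $W(k_0)^2|\langle G_v,\chi\ph_1\rangle|\lesssim\ep^2\nu$. Altogether,
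\[
W(k_0)^2\Big|\frac d{dt}\int\chi e\,dk\Big|\lesssim\ep^2(\ep^2+c_s)\tau_0^{-1-\eta/8+C_0\delta}+\ep^2\nu .
\]

Combine this with \eqref{avg}. For $t_1\le t_2$ in the same interval,
\[
W(k_0)^2|e(t_2,k_0)-e(t_1,k_0)|\le C_0\ep^2\tau_0^{-\eta/50}+C\ep^2\int_{t_1}^{t_2}\nu\,dt .
\]
Summing over the intervals gives $W(k_0)^2e(t,k_0)\le(C_0+Cc_s)\ep^2$. This proves the proposition and completes the proof of \eqref{improve}.
\end{proof}

\appendix

\section{Singular integrals and commutators}\label{s:sing}

We use the bounds for Calder\'on commutators from \cite{CMM}, in the multilinear form of \cite[Theorem 1.1]{Mu}.

\begin{thm}\label{cmm}
Let $1<r<\infty$, $n\ge0$ and
\[
\mathcal C(A_1,\dots,A_n;g)=\mathrm{p.v.}\!\int\frac{g(\beta)}h\prod_{l=1}^n\frac{\Delta A_l}h\,d\beta .
\]
Then $\norm{\mathcal C}_r\le C_r^{n+1}\norm g\prod_l\norm{A_l'}$, where any one of the norms on the right is $L^r$ and all the others are $L^\infty$.
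\end{thm}

Decompose every argument of $T$ dyadically. Let $T^{(i)}$ be the part in which $f_i$ has the highest frequency, with ties assigned to the smallest index. Thus $T=\sum_iT^{(i)}$.

\begin{lemma}
Let $i\ne j$, $r\in\{2,p\}$, $a\in\{1,2\}$, $\vartheta\in\{0,\frac12,1\}$ and $\frac12\le\gamma\le s+1$. With $\Pi=C_0^n\prod_{l\ne i,j}|f_l|_*$, we have
\begin{align}
\norm T_r&\le\norm{|\pa|^\vartheta f_i}_r\,\norm{f_j}_{\dot B^{1-\vartheta}_{\infty,1}}\Pi,\label{A1}\\
\norm{T^{(i)}}_{\dot B^\gamma_{r,a}}&\le\norm{f_i}_{\dot B^{\gamma+\vartheta}_{r,a}}\norm{f_j}_{\dot B^{1-\vartheta}_{\infty,1}}\Pi,\label{A2}\\
\norm{T^{(i)}}_{\dot H^\gamma}&\le\norm{f_i}_{\dot B^\gamma_{\infty,1}}\norm{f_j}_{\dot H^1}\Pi .\label{A3}
\end{align}
In particular,
\begin{equation}\label{tame}
\norm T_{\dot H^\gamma}\le C_0^n\sum_i\norm{f_i}_{\dot H^\gamma}\prod_{l\ne i}|f_l|_* .
\end{equation}
\end{lemma}

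\begin{proof}
We first show that
\begin{equation}\label{Cinf}
\norm{\mathcal C}_\infty\le C_0^{n+1}\norm g_{\dot B^0_{\infty,1}}\prod|A_l|_* .
\end{equation}
It suffices to treat dyadic pieces with $\norm g_\infty=\norm{A_l'}_\infty=1$. Let $N$ be the highest frequency. The function $g(\alpha-h)\prod(\Delta A_l/h)$ is Lipschitz in $h$ with constant $O((n+1)N)$. This handles $|h|\le1/N$. For $|h|\ge1/N$, use $|\Delta A_l/h|\lesssim(N|h|)^{-1}$ if $N$ is the frequency of $A_l$. If it is the frequency of $g$, integrate $g$ by parts once. This proves \eqref{Cinf}.

Let $\mathbf f=(f_1,\dots,f_n)$, and let $\mathbf f_l$ be this list with $f_l$ omitted. For each $l\ge1$,
\[
T=f_l\,\mathcal C(\mathbf f_l;f_0')-\mathcal C(\mathbf f_l;f_lf_0').
\]
Integration by parts also gives $T=\sum_{l\ge1}\mathcal C(\mathbf f_l;f_0f_l')-n\,\mathcal C(\mathbf f;f_0)$. With Theorem~\ref{cmm} and \eqref{Cinf}, these formulas yield
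\begin{equation}\label{two}
\norm T_r\le\norm{f_i}_r\,|f_j|_*\,\Pi,\qquad\norm T_r\le\norm{f_i'}_r\,\norm{f_j}_\infty\,\Pi .
\end{equation}
For \eqref{A1}, let $f_j$ have frequency $N$ and split $f_i$ at $N$. Use the first bound for the high part and the second for the low part, and sum over $N$.

In $T^{(i)}$, the terms in which $f_i$ has frequency $N$ have spectrum in $|k|\lesssim nN$. Bound their sum by \eqref{two}, using $|P_{\le N}f_j|_*\lesssim N^\vartheta\norm{f_j}_{\dot B^{1-\vartheta}_{\infty,1}}$ for \eqref{A2} and exchanging $i$ and $j$ for \eqref{A3}. Since $\gamma>0$, the usual summation lemma for functions with spectra in dyadic balls finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
The statements about products, $P_\pm$ and $\Lambda$ follow from the usual product rules and from $[L_0,P_\pm]=0$ and $[\Lambda,L_0]=\frac12\Lambda$. The norm $\norm{\Lambda f}_{\cB^{\sigma-1/2}}$ controls
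\[
\norm f_{\dot B^{1/2}_{\infty,1}\cap\dot B^{\sigma-2}_{\infty,1}},\qquad\Upsilon^{-1}\norm f_{\dot H^{1/2}\cap\dot H^\sigma},\qquad\Upsilon^{-1}\tau^{-2\delta}\norm{L_0f}_{\dot H^1\cap\dot H^{\sigma-3}}.
\]
Estimate $T$ in $L^2$ and $L^p$ by \eqref{A1} with $\vartheta=\frac12$. Estimate it in $\dot H^\sigma$ and $\dot B^{\sigma-2+1/p}_{p,1}$ by \eqref{A2} with $\vartheta=0$. By scaling,
\begin{equation}\label{LT}
L_0T=\sum_iT(f_0,\dots,L_0f_i,\dots,f_n)-nT .
\end{equation}
Where $L_0f_i$ has the highest frequency, use \eqref{A2} with $(\gamma,\vartheta)=(\frac12,\frac12)$ and $(\sigma-3,0)$. Elsewhere use \eqref{A3} with $L_0f_i$ in $\dot H^1$. This proves the bound in $\cB^\sigma$.

If $f_j\in\cB^\sigma$, then $L_0f_j\in\dot H^{1/2}$ and $f_j\in\dot B^0_{\infty,1}$. So \eqref{A1} bounds $L_0T$ in $L^2$, with $\vartheta=\frac12$ when $L_0$ falls on $f_j$ and $\vartheta=1$ otherwise.
\end{proof}

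\section{Necessity of the two corrections}\label{s:counter}

Take $H_0=c_s^{-4}$, $\lambda=\ep$, $z_0=\alpha$ and $\bar v_0=q$. Then \eqref{param} holds, and the left side of \eqref{data} is at most $C_0c_s\ep$. Theorem~\ref{main} applies.

\emph{$z_\alpha-1$ need not decay.} Let $g\in C_c^\infty(\mathbb R)$ be real, nonzero and sufficiently small. Then $z(\alpha+g(\alpha),t)$ is another solution satisfying the hypotheses. If $z_\alpha-1$ tends to zero uniformly for the first solution, it tends to $g'\ne0$ for the second.

\emph{The term $2\Re q$ cannot be dropped.} Keep $c_s$ fixed and let $\ep\to0$. For $t\le1/\ep$, the vortices and the particle $\alpha=0$ move by $O(1)$, and $d=1+O(c_s)$. At that particle, in Wu's coordinates,
\begin{equation}\label{cur}
2\Re q'=-\frac{2\ep}{\pi H_0^3}\big(1+O(c_s)\big)\le-\frac{\ep}{2H_0^3}.
\end{equation}
By \eqref{m2}, $|\pa z_t(0,1/\ep)|\ge\frac14\ep H_0^{-3}-C\ep^{3/2}$. A bound $C\ep t^{-1/2}$ would make this $O(\ep^{3/2})$, which is impossible. The same argument applies to $\pa u$.

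\emph{$z-\alpha$ is not $O(\ep)$.} By Lemmas \ref{exp}(b) and \ref{coef}, $\int\norm{b'-2\Re q'}_\infty\,dt=O(\ep)$. So \eqref{cur} gives $\log\kappa_\alpha(0,1/\ep)\le-\frac12H_0^{-3}+O(\ep)$. Since $z_\alpha=(1+O(\ep))\kappa_\alpha$, the norm $\norm{z_\alpha-1}_\infty$ at $t=1/\ep$ does not tend to zero with $\ep$. Neither does $\norm{z_\alpha-1}_{H^s}$. As $z_{\alpha\alpha}$ is uniformly bounded, interpolation shows that $\norm{z-\alpha}_{\dot H^{1/2}}$ does not tend to zero either.

\end{document}
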